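\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ov}{\overline}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Klein's theorem for real Weierstrass points in genus four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over the complex numbers, a general curve of genus $g$ has $g^3-g$ Weierstrass points. In genus three, Zeuthen and Klein showed that at most 8 of the 24 can be real. Here we settle the next case: a real curve of genus four has at most 30 real Weierstrass points, and this bound is attained. We also show that 8 and 30 are values of a bound that holds asymptotically for complete linear series of large degree on every real curve.
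\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Real inflection of linear series}
By Pl\"ucker's formula, a linear series of degree $d$ and rank $r$ on a curve of genus $g$ has $(r+1)(d+r(g-1))$ inflection points, counted with their weights. For the canonical series these are the Weierstrass points. If the curve is real, how many of them can be real?

For plane curves the answer is classical. Zeuthen \cite{Ze} found that a smooth quartic has at most 8 real flexes. Klein \cite{Kl} proved that in every degree at most one third of the flexes of a smooth curve are real; see \cite{Vi} for a modern proof. In particular, the maximal number of real Weierstrass points in genus three is 8. In higher rank, work has mostly been directed at constructing curves with many real inflection points, as in \cite{KS} for rational curves and \cite{BCG} for hyperelliptic ones.

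\subsection{Signed counts and upper bounds}
Cotterill, Darago and Han \cite{CDH} lift Pl\"ucker's formula, for certain series on hyperelliptic curves, to the Grothendieck--Witt group of the base field. Their global class is a multiple of the hyperbolic form. Over $\R$ this says that a signed count of real inflection points vanishes, which places no upper bound on their number. They point out in \cite[\S 4.1]{CDH} how few estimates are available beyond rank two. The first canonical series beyond rank two is that of a curve of genus four.

\subsection{Weierstrass points in genus four}
Garay L\'opez \cite{Ga} used patchworking to construct canonical curves of genus four with 30 real Weierstrass points; see also \cite[\S 1]{BCG}. We know of no earlier upper bound that improves on the complex count of 60. Our main result is that his curves are optimal.

\begin{thm}\label{main}
A real curve of genus four has at most $30$ distinct real Weierstrass points, and there are curves with exactly $30$.
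\end{thm}

No genericity hypothesis is needed. It does matter that points are counted without weights, since on a hyperelliptic curve all ten points of weight six may be real.

\subsection{Nodal graphs}
A general canonical curve $X$ of genus four lies on a smooth quadric. Consider the points $P\in X(\C)$ at which some plane is tangent to $X$ at both $P$ and its conjugate. They form a curve that crosses $X(\R)$ at the real Weierstrass points. We build a graph from this curve and $X(\R)$, and use Euler's formula to bound the crossings in terms of the faces. The faces, in turn, are controlled by the 24 critical points of the two trigonal maps of $X$.

This yields the bound 30 except for one class of curves on the hyperboloid, where it yields 32. To exclude 32 we exploit a double cover of the disc that is contained in every curve of that class.

Several of our tools are classical. Bounding the vertices of a nodal set by Euler's formula is familiar from spectral geometry \cite{Ch}. On the hyperboloid we compare two hyperbolic metrics, as in Ahlfors' Schwarz lemma \cite{Ah}, and we use the preimage of $\R\PP^1$ under a real function, as in \cite{EG}. On the ellipsoid we use a version of the Tait--Kneser nesting of osculating circles \cite{OT}. There, real Weierstrass points are vertices of a spherical curve; for an earlier estimate of the number of vertices of real algebraic curves, see \cite{AV}.

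\subsection{Series of large degree}
The numbers 8 and 30 are the values, for the respective canonical series, of
\begin{equation}\label{kleinnumber}
d+r(g-1)\quad (r\text{ even}),\qquad\qquad 2\bigl(d+r(g-1)\bigr)\quad (r\text{ odd}).
\end{equation}
Theorem~\ref{large} shows that on any fixed real curve, \eqref{kleinnumber} bounds the real inflection of complete series up to a factor $1+o(1)$ as $d\to\infty$. This covers the multiples of the $g^1_2$ studied in \cite{BCG,CDH}. We do not determine the maximal number of real Weierstrass points in any genus $g\geq5$.

\subsection{Outline}
In Section~\ref{blueprint} we reduce the upper bound to general curves and collect the formulae we need. In Section~\ref{nodal} we construct the nodal graphs and count their faces. Section~\ref{exceptional} treats the exceptional curves and completes the proof of the upper bound. Finally, in Section~\ref{consequences} we give an explicit curve with 30 real Weierstrass points, draw arithmetic consequences, and prove Theorem~\ref{large}.

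\subsection{Conventions}
Curves are smooth, projective and geometrically connected. We identify a real curve $X$ with the Riemann surface $X(\C)$, equipped with complex conjugation $\sigma$. A \emph{real coordinate} at a point of $X(\R)$ is a holomorphic coordinate $z=s+iv$ with $z\circ\sigma=\bar z$. Primes denote derivatives in a local coordinate, and $\D$ is the open unit disc.

\section{A blueprint for counting real Weierstrass points}\label{blueprint}

\subsection{Canonical curves and their Wronskians}
Let $X$ be a real curve of genus four with $X(\R)\neq\emptyset$. If $X$ is hyperelliptic it has only ten Weierstrass points, so assume that it is not. Then $X\subset\PP^3$ is the intersection of a real quadric $\mathcal Q$ and a real cubic. If $\gamma(z)\in\C^4$ is a local lift of the embedding, the Weierstrass points are the zeros of
\[
W=\det(\gamma,\gamma',\gamma'',\gamma''').
\]
Let $w(X)$ be the number of points of $X(\R)$ at which $W$ \emph{changes sign}. Globally $W$ is a real section of $K_X^{\otimes10}$, which is a square, so $w(X)$ is even.

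We call $X$ \emph{general} if $\mathcal Q$ is smooth and each of the two maps $X\to\PP^1$ of degree three cut out by its rulings has 12 distinct branch values. This is a nonempty Zariski open condition on the equations of $X$, so it holds for a dense set of real equations.

\subsection{Reduction to general curves}
The following lemma is a real version of a deformation argument that goes back to Rauch \cite{Ra}.

\begin{lemma}\label{reduction}
If $X$ has $k$ distinct real Weierstrass points, there is a general real curve $X'$ of genus four with $w(X')\geq k$.
\end{lemma}

\begin{proof}
Every real section of the normal bundle $\mathcal N=\mathcal O_X(2)\oplus\mathcal O_X(3)$ arises from a real deformation of the two equations of $X$. Let $P$ be a real zero of $W$ of even order, and let $z$ be a real coordinate centered at $P$. A deformation replaces $\gamma$ by $\gamma+\varepsilon\eta+O(\varepsilon^2)$, and it replaces $W(0)=0$ by $\varepsilon\lambda_P(\eta)+O(\varepsilon^2)$. Here $\lambda_P$ is a linear function of the 3-jet of $\eta$ at $P$.

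Clifford's theorem gives $h^0(K_X-4P)=1$, so the matrix defining $W$ has rank three at $P$. Hence $\lambda_P\neq0$. A variation $\eta=a\gamma+b\gamma'$, with $a,b$ functions of $z$, changes $W$ to first order by a combination of $W$ and $W'$, both of which vanish at $P$. So $\lambda_P$ descends to a nonzero functional on 3-jets of $\mathcal N$ at $P$. As $H^1(\mathcal N(-4P))=0$ for degree reasons, all such jets come from global sections.

We may therefore choose one real deformation on which $\lambda_P$ is nonzero for every real zero $P$ of even order. For one of the two signs of $\varepsilon$, at least half of these zeros produce two sign changes each. Every real zero of odd order produces at least one. The deformed curve thus has at least $k$ sign changes, and these persist under a further small perturbation to a general curve.
\end{proof}

From now until the end of Section~\ref{exceptional}, $X$ is general and $w=w(X)$.

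\subsection{Schwarzian derivatives}
Write $\mathcal Q_\C=\PP^1\times\PP^1$, with coordinates $x$ and $y$, so that $X$ has bidegree $(3,3)$. Since $\mathcal Q$ has real points, we may choose coordinates so that one of the following holds:
\begin{itemize}
\item $x\circ\sigma=\bar y$, in which case $\mathcal Q$ is an \emph{ellipsoid};
\item $x\circ\sigma=\bar x$ and $y\circ\sigma=\bar y$, in which case $\mathcal Q$ is a \emph{hyperboloid}.
\end{itemize}
We will often use the fact that $(x,y)$ is an embedding. Thus no two points of $X$ have the same coordinates, and the 12 critical points of $x$ are distinct from the 12 critical points of $y$. All 24 are simple.

Let $S_f=f'''/f'-\frac32(f''/f')^2$ be the Schwarzian derivative. Taking $\gamma=(1,x,y,xy)$, we find
\begin{equation}\label{wronskian}
W=2\,x'^2y'^2\,(S_x-S_y).
\end{equation}
Indeed, both sides transform with weight six under changes of coordinate, and for $x=z$ both equal $3y''^2-2y'y'''$. We also need the standard expansion
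\begin{equation}\label{expansion}
\frac{f'(z)f'(\bar z)(z-\bar z)^2}{(f(z)-f(\bar z))^2}=1-\tfrac23S_f(s)\,v^2+O(v^4),\qquad z=s+iv,
\end{equation}
valid for any holomorphic $f$ with $f'(s)\neq0$.

\subsection{Euler's formula}
Let $N\subset X$ be a nonempty finite graph without isolated points. Its \emph{faces} are the components of $X\setminus N$. A face has Euler characteristic at most 1, with equality only when it is a disc. If $\delta(N)$ is the number of faces that are discs, it follows that
\begin{equation}\label{euler}
-6=\chi(X)\leq\delta(N)+\sum_{P\text{ vertex of }N}\Bigl(1-\tfrac12\operatorname{val}(P)\Bigr).
\end{equation}
Our graphs will be semialgebraic. Wherever such a graph is locally the zero set of a real-analytic function, its vertices have even valence.

\section{Nodal graphs on the two real quadrics}\label{nodal}

\subsection{The ellipsoid}
Suppose that $x\circ\sigma=\bar y$. The equation $x=\bar y$ holds at $P$ exactly when $P$ and $\sigma P$ have the same coordinates, that is, when $P$ is real. None of the 24 critical points is real, since $x'$ and $y'$ would both vanish there. Set
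\[
\psi=\arg\Bigl(-\frac{x'\,\ov{y'}}{(x-\bar y)^2}\Bigr)\in\R/2\pi\mathbb Z.
\]
This is unchanged by a change of holomorphic coordinate, and by applying one M\"obius transformation to both $x$ and $\bar y$. So $\psi$ is defined and real-analytic away from $X(\R)$ and the critical points.

Near a real point, choose a real coordinate in which $s$ is the Euclidean arclength of the plane curve $x(X(\R))$. Then $x'=e^{i\vartheta(z)}$ and $y'=e^{-i\vartheta(z)}$, where $k=\vartheta'$ is the curvature. Hence $S_x=ik'+k^2/2$, and $W=4ik'$ by \eqref{wronskian}. Since $\ov{y(z)}=x(\bar z)$, the expansion \eqref{expansion} shows that $\psi$ extends analytically across $X(\R)$, with
\begin{equation}\label{psi}
\psi=-\tfrac23k'(s)\,v^2+O(v^4).
\end{equation}

Let $N$ be the closure of $\{\psi=0\}$, with its isolated points removed. It contains $X(\R)$. By \eqref{psi}, each sign change of $W$ is a vertex of valence at least four. At a critical point the expression under $\arg$ is a local diffeomorphism onto a neighborhood of $0\in\C$, so these 24 points have valence one. All other valences are even. Thus \eqref{euler} gives
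\begin{equation}\label{ellcount}
w\leq18+\delta(N).
\end{equation}

\begin{prop}\label{ellipsoid}
If $\mathcal Q$ is an ellipsoid, then $w\leq30$.
\end{prop}

\begin{proof}
Let $G$ be a disc face, and walk once around its boundary with $G$ on the left. Just inside $G$, the angle $\psi$ is small and nonzero, so it has a sign. This sign switches exactly when the walk turns around a vertex of valence one. The number of such vertices on the walk is therefore even. We will show that it is not zero. Each of the 24 vertices belongs to a single face, so it will follow that $\delta(N)\leq12$, and \eqref{ellcount} will finish the proof.

Suppose that the walk meets no critical point, and that $\psi>0$ just inside $G$; the other sign is handled by reversing the inequalities. After a M\"obius transformation we may assume that $x$, and hence $y$, is finite on the $\sigma$-invariant graph $N$. Set
\[
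D=x-\bar y,\qquad t=\log|y'/x'|,\qquad\kappa=\frac{2\sinh(t/2)}{|D|}.
\]
We claim that $\kappa$ is continuous and strictly decreasing along the closed walk, which is absurd.

Near a real point of the walk, orient the arclength so that the relevant part of $G$ lies in $v>0$. There $t=2k(s)v+O(v^3)$ and $|D|=2v+O(v^3)$. So $\kappa$ extends continuously to $v=0$, with value $k(s)$. On a real edge, \eqref{psi} and $\psi>0$ give $k'\leq0$. As $k'$ has only finitely many zeros, $\kappa$ strictly decreases there.

Away from $X(\R)$, put $a=x'/D$ and $b=-\ov{y'}/D$. Then $ab=|ab|e^{i\psi}$ and $|b|=e^t|a|$, and differentiation gives
\[
\partial t=-i\,\partial\psi-a+\bar b,\qquad
\partial\log|D|=\tfrac12(a+\bar b),\qquad
\partial\bar\partial\psi=2|ab|\sin\psi.
\]
Where $\psi=0$ we have $\bar b=e^ta$, and therefore
\[
|D|\,\partial\kappa=\cosh(t/2)\,\partial t-\sinh(t/2)\,(a+\bar b)=-i\cosh(t/2)\,\partial\psi.
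\]
So along a nonreal edge, the derivative of $\kappa$ in the direction of the walk is a negative multiple of the inward normal derivative of $\psi$. Just inside $G$ we have $\psi>0$ and $\partial\bar\partial\psi\leq2|ab|\psi$. By Hopf's boundary lemma, the normal derivative is positive at every smooth point of the edge. This proves the claim.
\end{proof}

\subsection{The hyperboloid}\label{hyp}
Now suppose that $x$ and $y$ are real functions, and set
\[
\tau=|y'|^2(\im x)^2-|x'|^2(\im y)^2.
\]
A change of holomorphic coordinate, or a real M\"obius transformation of $x$ or $y$, multiplies $\tau$ by a positive function. So its sign is well defined on all of $X$. In a real coordinate, \eqref{wronskian} and \eqref{expansion} give
\begin{equation}\label{tau}
\tau=\tfrac13W(s)\,v^4+O(v^6);
\end{equation}
this holds at real critical points too, by continuity of the Taylor coefficients.

Let $N$ be the zero set of $\tau$, with its isolated points removed. It contains $X(\R)$, all of its valences are even, and each sign change of $W$ is a vertex of valence at least four. Thus \eqref{euler} gives
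\begin{equation}\label{hypcount}
w\leq6+\delta(N).
\end{equation}
Each face is \emph{positive} or \emph{negative}, according to the sign that $\tau$ has on it away from finitely many points.

Let $\Gamma_x=x^{-1}(\R\PP^1)\setminus X(\R)$, and define $\Gamma_y$ likewise. A nonreal critical point of $x$ has a nonreal critical value, because the branch values are distinct. So $\Gamma_x$ is a 1-manifold. Its components are circles and open arcs, and the arcs end at real critical points of $x$. Each real critical point receives two ends, so there are as many arcs as real critical points. The same holds for $\Gamma_y$.

A \emph{mark} is a nonreal critical point of $x$ or $y$, or a component of $\Gamma_x$ or $\Gamma_y$. By the above, exactly 24 marks are not circles.

\begin{lemma}\label{marks}
The function $\tau$ is negative on $\Gamma_x$ and at the nonreal critical points of $y$. It is positive on $\Gamma_y$ and at the nonreal critical points of $x$. Every face contains a mark.
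\end{lemma}

\begin{proof}
Let $P$ be nonreal, with $\im x=0$ or $y'=0$ at $P$. Then $x'\neq0$ and $\im y\neq0$ at $P$, because $(x,y)$ is an embedding and nonreal critical points have nonreal critical values. So $\tau(P)<0$. The second assertion follows by exchanging $x$ and $y$.

Away from the marks and $X(\R)$, define
\begin{equation}\label{u}
u=\log\frac{\rho_y}{\rho_x},\qquad\text{where}\quad\rho_x=\frac{|x'|}{|\im x|},\quad\rho_y=\frac{|y'|}{|\im y|}.
\end{equation}
Then $u$ has the sign of $\tau$, and $4\,\partial\bar\partial u=\rho_y^2-\rho_x^2$. By \eqref{expansion}, $u$ extends continuously by zero to every real point that is not critical.

Suppose that $G$ is a face without marks. At a real critical point $W\neq0$ by \eqref{wronskian}, so near that point $N$ coincides with $X(\R)$. Each of the two adjacent half-discs meets an arc of $\Gamma_x$ or $\Gamma_y$. Hence there is no real critical point on $\partial G$. It follows that $u$ is continuous on $\ov G$, smooth in $G$, and zero on $\partial G$. If $G$ is positive then $u$ is nonnegative and subharmonic; if $G$ is negative then $u$ is nonpositive and superharmonic. In either case $u\equiv0$ on $G$, which is impossible.
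\end{proof}

We call $X$ \emph{exceptional} if some disc face contains a circle of $\Gamma_x$ or $\Gamma_y$. Each mark lies in a single face, so Lemma~\ref{marks} and \eqref{hypcount} give the following.

\begin{prop}\label{hyperboloid}
If $\mathcal Q$ is a hyperboloid and $X$ is not exceptional, then $w\leq30$. \qed
\end{prop}

\begin{rem}
Circles cannot be ignored in general. For a rational curve of bidegree $(1,3)$, the same count without circles would allow only two real zeros of $W$. But if the curve is the graph of a diffeomorphism of $\R\PP^1$, there are four, by a theorem of Ghys \cite{OT}.
\end{rem}

\section{Exceptional curves}\label{exceptional}

\subsection{A double cover of the disc}
Let $X$ be exceptional. After exchanging $x$ and $y$ if necessary, some disc face $\Omega_0$ contains a circle $B\subset\Gamma_x$. Then $\Omega_0$ is negative, and $B$ bounds a closed disc $\ov\Delta\subset\Omega_0$.

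An involution of a disc has a fixed point, so $\sigma\Omega_0\neq\Omega_0$ and $\sigma B\neq B$. The map $x:B\to\R\PP^1$ is a covering. Every real fiber of $x$ therefore consists of a point of $B$, its conjugate in $\sigma B$, and a third point, which must be real. Hence
\[
x^{-1}(\R\PP^1)=X(\R)\sqcup B\sqcup\sigma B,
\]
and $x$ maps each of these three circles diffeomorphically onto $\R\PP^1$. It follows that $x$ maps $\Delta$ biholomorphically onto a half-plane. By Lemma~\ref{marks}, $y$ takes no real value on $\ov\Delta$.

We now apply Cayley transformations to $x$ and $y$, so that $X(\R)=\{|x|=|y|=1\}$, with $|x|>1$ on $\Delta$ and $|y|<1$ on $\ov\Delta$. Set
\[
E=x^{-1}(\D)\setminus\sigma\Delta,\qquad\Sigma=\ov E\cup\Delta.
\]
Then $x:E\to\D$ is a double cover, branched at six points, and $\partial E=X(\R)\sqcup B$. Its covering involution $\iota$ exchanges $X(\R)$ and $B$. The surfaces $\Sigma$ and $\sigma\Sigma$ cover $X$ and meet along their common boundary $X(\R)$.

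\begin{lemma}\label{separating}
We have $|y|<1$ on $\Sigma\setminus X(\R)$. In particular, $y$ restricts to a covering of degree three from $X(\R)$ to the unit circle, and $\Gamma_y=\emptyset$.
\end{lemma}

\begin{proof}
The disc $\sigma\ov\Delta$ is the graph of a function $y=\eta(x)$ over $\ov\D$, with $|\eta|>1$. Since $(x,y)$ is an embedding, the meromorphic function $1-y/\eta(x)$ has no zeros on $\ov E$, and its poles are exactly those of $y$. On $\partial E$ we have $|y|\leq1$, so its real part is positive there. By the argument principle, $y$ has no poles in $E$. The maximum principle now gives $|y|<1$ on $E$.
\end{proof}

In the new coordinates, the function $u$ of \eqref{u} is given on $E$ by
\[
e^u=\frac{|y'|\,(1-|x|^2)}{|x'|\,(1-|y|^2)}.
\]
It extends to a continuous map $\ov E\to[-\infty,\infty]$. This map equals $0$ on $X(\R)$, $-\infty$ on $B$, and $+\infty$ at the six fixed points of $\iota$.

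\subsection{The extremal configuration}\label{extremal}
There are now exactly 26 marks: the 24 critical points, $B$ and $\sigma B$. So $w\leq32$. As $w$ is even, it remains to rule out equality. \emph{For the rest of this section we assume that $w=32$.}

All the inequalities leading to \eqref{hypcount} are then equalities. There are exactly 26 faces, each is a disc, and each contains exactly one mark. In particular $N$ is connected. Its only points of valence other than two are the 32 sign changes of $W$, and these have valence four.

It follows that $N\cap\Sigma$ consists of $X(\R)$ and 16 disjoint arcs with endpoints on $X(\R)$, which we call \emph{chords}. By \eqref{tau}, each chord has a positive face on one side and a negative face on the other. The closure of a face in $\Sigma$ is therefore a closed disc whose sides are alternately chords and arcs of $X(\R)$. We call the latter its \emph{real sides}. Distinct negative faces in $\Sigma$ have disjoint closures.

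The surface $\Sigma$ contains 13 faces:
\begin{itemize}
\item six positive faces, each containing one fixed point of $\iota$;
\item the negative face $\Omega_0$, which contains $\ov\Delta$;
\item six further negative faces, each containing one critical point of $y$.
\end{itemize}
Fix a face $\Omega$ of the third kind. Its closure lies in $\ov E\setminus B$ and contains no fixed point of $\iota$. We will show first that $\Omega$ has only one real side, and then that this is impossible.

\subsection{Paths between the two sheets}
Let
\[
U=\{P\in E:\ u(P)>0\text{ or }u(\iota P)>0\}.
\]

\begin{lemma}\label{nielsen}
Let $\eta$ be a path in $U$ whose endpoints are fixed by $\iota$. Then $\eta$ is a loop, and it is null-homotopic in $E$.
\end{lemma}

\begin{proof}
For $P\in E$, let $\mathcal F_P$ be the set of functions $f$, meromorphic near $\ov E$, such that
\begin{itemize}
\item $|f|\leq1$ on $\partial E$;
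\item $f$ has at most a simple pole at $\iota P$, and no other pole in $\ov E$;
\item $1<|f(P)|\leq\infty$.
\end{itemize}
By the maximum principle, such an $f$ does have a pole at $\iota P$. By the argument principle, it takes every value of modulus greater than one exactly once. The preimage of the radial segment from $f(P)$ to $\infty$ is therefore a path $\alpha(f)$ in $E$ from $P$ to $\iota P$. It depends continuously on $(P,f)$, and it is constant if $\iota P=P$.

Suppose that $\iota P\neq P$. Multiplying $f$ by a constant of modulus one does not change $\alpha(f)$, and the functions in $\mathcal F_P$ with $f(P)$ real and positive form a convex set. So the homotopy class of $\alpha(f)$, with fixed endpoints, is independent of $f\in\mathcal F_P$.

Write $[a,b]=(a-b)/(1-\bar ba)$ and define
\[
f_P(R)=\frac{[\,y(R),y(P)\,]}{[\,x(R),x(P)\,]}.
\]
By Lemma~\ref{separating}, $f_P$ satisfies the first two conditions above, and $|f_P(P)|=e^{u(P)}$. Thus $f_P\in\mathcal F_P$ if $u(P)>0$, and $f_{\iota P}\circ\iota\in\mathcal F_P$ if $u(\iota P)>0$. Both families depend continuously on $P$. Consequently every $P\in U$ carries a well-defined homotopy class of paths from $P$ to $\iota P$, which varies continuously with $P$ and is trivial at the fixed points of $\iota$. Following these classes along $\eta$ shows that $\eta$ is homotopic to $\iota\eta$ with fixed endpoints.

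Now lift $\eta$ to the universal cover of $E$, which is a disc, and let $\tilde\iota$ be the lift of $\iota$ that fixes the initial point. Since $\eta\simeq\iota\eta$, the map $\tilde\iota$ also fixes the final point. A nontrivial automorphism of the disc has at most one fixed point, so the lift of $\eta$ is closed.
\end{proof}

\subsection{Faces with several real sides}

\begin{prop}\label{oneside}
The face $\Omega$ has exactly one real side.
\end{prop}

\begin{proof}
Suppose that it has at least two, and let
\[
Z=\{P\in\ov\Omega:\ u(\iota P)\leq0\}.
\]
This is a compact semialgebraic subset of the closed disc $\ov\Omega$, and it contains every real side. Take the component of $Z$ that contains a given real side. If it contains another real side, then $Z$ contains an arc joining two different real sides. If not, the boundary of a small regular neighborhood of that component contains an arc in $\ov\Omega\setminus Z$ joining two different chords. We exclude both possibilities.

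\emph{Case 1: an arc in $\ov\Omega\setminus Z$ joins two different chords.} This arc lies in the open set $U$. Extend it at each end into the adjacent positive face, and then within that face to its fixed point of $\iota$, avoiding any isolated zeros of $u$. We obtain a path $\eta$ in $U$, which by Lemma~\ref{nielsen} is a null-homotopic loop in $E$. However, $\eta$ passes through $\ov\Omega$ exactly once, from one chord to another. So it has odd intersection number with an arc in $\ov\Omega$ that joins two real sides and separates those two chords. That arc has its endpoints on $\partial E$, so this is a contradiction.

\emph{Case 2: an arc $\beta\subset Z$ joins two different real sides.} We may assume that $\beta$ is embedded and meets $X(\R)$ only at its endpoints. The arc $\iota\beta$ has its endpoints on $B$, avoids $X(\R)$, and satisfies $u\leq0$. Hence $\iota\beta\subset\ov\Omega_0$, and in particular $\beta\cap\iota\beta=\emptyset$. So $x(\beta)$ is an embedded arc, which cuts $\D$ into two discs $H_1$ and $H_2$.

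Suppose that each $H_i$ contains a branch value of $x$. Then the preimages of $H_1$ and $H_2$ in $E$ are connected, so some loop in $E$ crosses $\beta$ once and $\iota\beta$ once. Close up $\iota\beta$ by an arc in $\ov\Delta$. The resulting loop has odd intersection number with the previous one. This is impossible, because it lies in the disc $\ov\Omega_0$.

So one of the two discs, say $H_1$, contains no branch value. It lifts to a disc in $E$ without fixed points of $\iota$, bounded by $\beta$ and an arc of $X(\R)$. That arc joins two different real sides of $\Omega$, so it contains a real side of some positive face. This face does not meet $\beta$, and therefore lies in the lifted disc. But every positive face in $\Sigma$ contains a fixed point of $\iota$, a contradiction.
\end{proof}

\subsection{Faces with one real side}

\begin{prop}\label{nomonogon}
The face $\Omega$ cannot have exactly one real side.
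\end{prop}

\begin{proof}
Suppose that $\partial\Omega$ consists of a closed real side $I$ and an open chord $C$. Since $(x,y)$ is an embedding and $\iota$ has no fixed point in $\ov\Omega$, the holomorphic function
\[
h(P)=y(\iota P)-y(P)
\]
has no zeros on $\ov\Omega$. We will reach a contradiction by showing that its winding number along $\partial\Omega$ is odd.

\emph{A loop of M\"obius transformations.} For $P\in C$ we have $u(P)=0$. So there is a unique $M_P\in\Aut(\D)$ with
\begin{equation}\label{MP}
M_P(x(P))=y(P),\qquad M_P'(x(P))=\frac{dy}{dx}(P).
\end{equation}
Its graph is a real curve of bidegree $(1,1)$, tangent to $X$ at $P$ and hence at $\sigma P$. For $P\in I$, let $M_P$ be the M\"obius transformation that agrees to second order at $P$ with $y$, viewed as a function of $x$. It lies in $\Aut(\D)$, because $x$ and $y$ map $X(\R)$ to the unit circle with the same orientation, and it also satisfies \eqref{MP}. In both cases $M_P$ interpolates $y$ on the divisor $2P+\sigma P$. Since $x$ and $y$ are local coordinates at the endpoints of $I$, it follows that $P\mapsto M_P$ is a continuous loop on $\partial\Omega$.

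The group $\Aut(\D)$ retracts onto its circle of rotations. The class of our loop in $\pi_1(\Aut(\D))=\mathbb Z$ can be read off as the winding number of $M_P(\zeta)$ for a fixed $\zeta\in\partial\D$, or equally as the winding number of $M_P'(x(P))$. By \eqref{MP}, the latter is the winding number of $dy/dx$, which has one zero and no poles in $\ov\Omega$. So the class is $1$.

\emph{The zeros of $y-M_P(x)$.} Let $P\in C$. By Lemma~\ref{separating}, the map $y/M_P(x)$ from $X(\R)$ to the unit circle has degree $3-1=2$. So the graph of $M_P$ meets $X$ in at least two real points. Together with $2P+2\sigma P$, these exhaust the intersection number 6. Hence
\begin{equation}\label{doublezero}
\text{the only zero of $y-M_P(x)$ in $E$ is a zero of order exactly two at $P$.}
\end{equation}

\emph{A homotopy.} Let $r_t$, $0\leq t\leq1$, be a deformation retraction of $\ov\Omega$ onto $I$ that fixes $I$ pointwise. For $P\in\partial\Omega$, set
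\[
R_t(P)=\iota\,r_t(P)\in E\cup B,\qquad
H(P,t)=y(R_t(P))-M_P\bigl(x(R_t(P))\bigr).
\]
Then $H(P,0)=h(P)$. On $B$ we have $|y|<1=|M_P(x)|$. So $H$ does not vanish when $R_t(P)\in B$, and in particular when $P\in I$ or $t=1$. Moreover $R_1$ takes values in the arc $\iota I\subset B$. Therefore $H(\cdot,1)$ has the same winding number as $M_P(\zeta)$, namely 1.

By \eqref{doublezero}, the zeros of $H$ are the solutions of $R_t(P)=P$, and they form a compact subset of $C\times(0,1)$. After a small perturbation of $R_t$ near this subset, there are only finitely many. Near each of them, in a local coordinate $z$, \eqref{doublezero} shows that $H$ is the product of
\[
\bigl(z(R_t(P))-z(P)\bigr)^2
\]
and a continuous function without zeros. So every zero of $H$ has even index. The winding number of $h=H(\cdot,0)$ is therefore odd.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
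Propositions~\ref{oneside} and \ref{nomonogon} contradict each other, so the assumption $w=32$ of \S\ref{extremal} is untenable. Exceptional curves thus satisfy $w\leq30$. By Propositions~\ref{ellipsoid} and \ref{hyperboloid}, so do all other general curves. Lemma~\ref{reduction} now bounds the number of distinct real Weierstrass points of every non-hyperelliptic curve by 30, while a hyperelliptic curve has at most ten.
\end{proof}

\section{Sharpness, arithmetic consequences, and large degree}\label{consequences}

\subsection{A curve with 30 real Weierstrass points}
The existence statement in Theorem~\ref{main} is due to Garay L\'opez \cite{Ga}. For completeness we give a short construction.

\begin{prop}
Fix a sufficiently small $c>0$. For every sufficiently small $\varepsilon>0$, the closure $X_\varepsilon\subset\PP^1\times\PP^1$ of the curve
\[
(x^3-x)(y^3-y)=\varepsilon\,(1+cx^2)(1+cy^2)
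\]
is smooth of genus four and has exactly $30$ real Weierstrass points.
\end{prop}

\begin{proof}
The curve $X_0$ is a union of three horizontal and three vertical lines, with nine real nodes. The right-hand side does not vanish at the nodes, so $X_\varepsilon$ is a smooth curve of bidegree $(3,3)$. Each node is replaced by two real arcs, each joining a horizontal branch to a vertical one.

Write the equation as $p(x)p(y)=\varepsilon$, where $p(x)=(x^3-x)/(1+cx^2)$. The chain rule for the Schwarzian gives
\[
S_x-S_y=S_p(y)\,y'^2-S_p(x)\,x'^2.
\]
By \eqref{tau}, the sign of $W$ is well defined along $X_\varepsilon(\R)$. Consider a real point of a horizontal line that is not a node, and at which $p$ is unramified and $S_p\neq0$. By \eqref{wronskian}, the sign of $W$ at the nearby point of $X_\varepsilon$ is that of $-S_p(x)$ when $\varepsilon$ is small. Near a vertical line it is that of $S_p(y)$.

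The Schwarzian of $x^3-x$ is $-(36x^2+6)/(3x^2-1)^2$, so $S_p<0$ near $0$ and $\pm1$ when $c$ is small. In the coordinate $\xi=1/x$ we have $1/p=c\,\xi+(1+c)\xi^3+\cdots$, so $S_p>0$ at infinity. Hence $W$ changes sign on each of the 18 arcs that replace the nodes. It also changes sign twice along each of the six lines, on the segment through infinity. This gives 30 real Weierstrass points, and by the upper bound there are no others.
\end{proof}

\subsection{Weierstrass points over other fields}
The bound also constrains a quadratic form attached to the Weierstrass points, namely the trace form of their coordinate algebra. Write $\mathbb H=\langle1\rangle+\langle-1\rangle$.

\begin{coro}
Let $X$ be a curve of genus four over a field $F$.
\begin{enumerate}
\item If $F$ is formally real, then $X$ has at most $30$ Weierstrass points rational over $F$.
\item If $F$ is a number field and the Weierstrass scheme of $X$ is reduced, then the trace form of its \'etale algebra, which has rank $60$, contains $15\,\mathbb H$.
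\end{enumerate}
\end{coro}

\begin{proof}
The upper bound in Theorem~\ref{main} is a first-order statement about the equations of a canonical curve. By Tarski's principle it holds over every real closed field, which proves (1).

In (2), the signature of the trace form at a real place is the number of real Weierstrass points, so it lies between 0 and 30. If the anisotropic part had rank greater than 30, it would be indefinite at every real place and of rank at least five. It would then be isotropic by the Hasse--Minkowski theorem \cite{Lam}, which is absurd.
\end{proof}

\subsection{Complete series of large degree}
Let $X$ now be any real curve of genus $g\geq1$ with $X(\R)\neq\emptyset$. For a real line bundle $L$ of degree $d\geq2g-1$, the series $|L|$ has rank $r=d-g$, and $d+r(g-1)=g(r+1)$. It has $g(r+1)^2$ complex inflection points, counted with weights. Let $w(L)$ be the number of distinct real ones. The following may be compared with the complex equidistribution theorem of Mumford and Neeman \cite{Ne}.

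\begin{thm}\label{large}
As $d\to\infty$, uniformly in $L$,
\[
w(L)\leq\begin{cases}(1+o(1))\,g(r+1)&\text{if $r$ is even,}\\(2+o(1))\,g(r+1)&\text{if $r$ is odd.}\end{cases}
\]
The first constant is optimal for every curve whose real locus has $g+1$ components.
\end{thm}

\begin{proof}
Put $n=r+1$. A point $P$ is an inflection point exactly when $L(-nP)$ lies on the theta divisor $\Theta\subset\operatorname{Pic}^{g-1}(X)$. The real locus of $\operatorname{Pic}^e(X)$ is a finite union of $g$-dimensional tori, distinguished by the parities of the degree on the components of $X(\R)$ \cite{GH}. We may fix these parities for $L$, and also the parity of $n$.

Let $S$ be a component of $X(\R)$, with an analytic parametrization $P(s)$, $s\in\R/\mathbb Z$. Let $\varphi:\R\to\R^g$ lift the Abel--Jacobi map along $S$. The classes $L(-nP(s))$ lie in a fixed torus $T$, which we equip with its Haar probability measure. For $\xi\in T$ and $0\leq\varepsilon\leq1$, let $\nu(\xi,s,\varepsilon)$ be the number of isolated solutions $t\in[0,1)$ of
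\[
\xi-\frac{\varphi(s+\varepsilon t)-\varphi(s)}{\varepsilon}\in\Theta,
\]
where the quotient means $t\varphi'(s)$ when $\varepsilon=0$. The number of inflection points on $S$ is then
\begin{equation}\label{average}
w_S(L)=n\int_0^1\nu\bigl(L(-nP(s)),s,1/n\bigr)\,ds.
\end{equation}

We need three facts. First, $\nu$ is bounded, because it counts isolated zeros in an analytic family with compact parameter space \cite{Gab}. Second, the singular points of $\Theta$ in $T$ have dimension at most $g-2$. So by Sard's theorem, for $(\xi,s)$ in an open set of full measure, the segment with $\varepsilon=0$ meets $\Theta$ only transversally, at smooth points, and away from its endpoints. At such $(\xi,s,0)$ the function $\nu$ is locally constant. Third, the curves $s\mapsto(L(-nP(s)),s)$ equidistribute in $T\times S$ as $n\to\infty$, uniformly in $L$. This follows from Weyl's criterion and integration by parts: for a nontrivial character $m$ of $T$, the form $\langle m,\varphi'(s)\rangle\,ds$ is the restriction of a nonzero holomorphic differential, so it has finitely many zeros.

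Together with \eqref{average}, these facts give
\[
\frac{w_S(L)}{n}\longrightarrow\mu_S:=\int_0^1\!\!\int_T\nu(\xi,s,0)\,d\xi\,ds.
\]
By the area formula, $\int_T\nu(\xi,s,\varepsilon)\,d\xi$ is the mean over $t\in[0,1]$ of the unsigned flux of the constant vector field $\varphi'(s+\varepsilon t)$ through $\Theta\cap T$. Its integral over $s$ is therefore $\mu_S$ for every $\varepsilon$.

Now let $n_0\in\{1,2\}$ have the parity of $n$, and let $L_0$ range over the real line bundles of degree $g+n_0-1$ with the same parities as $L$. Almost every $L_0$ has exactly $n_0$ independent sections, and \eqref{average} holds for it with $n_0$ in place of $n$. So the mean number of real inflection points of $|L_0|$ is $n_0\sum_S\mu_S$. By Pl\"ucker's formula this mean is at most $gn_0^2$. Hence $\sum_S\mu_S\leq gn_0$, as claimed.

Finally, suppose that $X(\R)$ has $g+1$ components, and take $L$ to have odd degree on exactly $g$ of them. Then $n_0=1$, and a general $L_0$ is represented by an effective divisor with one point on each of those components. So $\sum_S\mu_S=g$.
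\end{proof}

\end{document}
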